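\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Leb}{Leb}

\title[Map lattices coupled by collisions]{Following the particles: a short proof of
exponential mixing for map lattices coupled by collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller and Liverani proved that a lattice of expanding interval maps coupled by rare
collisions has a unique invariant probability measure of bounded variation, with
exponential decay of space-time correlations. We give a short, complete proof. Collisions
only permute particles, so the two estimates on the dynamics that we need reduce to
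integrals in one variable. A Dobrushin-type seminorm on observables then contracts. The
argument also removes two hypotheses: any expansion rate $\lambda>1$ suffices, instead of
$\lambda>4+4d$, and the collision intervals need not be separated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The model}
Let $I=[0,1]$ and let $T:I\to I$ be piecewise smooth and expanding. Precisely, up to
finitely many points, $I$ is a union of $b<\infty$ open intervals on each of which $T$ is
$C^1$, $|T'|\ge\lambda>1$, and $1/T'$ has bounded variation. This includes the piecewise
$C^2$ expanding maps. For $f:I\to\R$, let $\var f$ be the variation on $\R$ of $f$ extended
by zero, so that $\sup|f|\le\var f$. We assume that $T$ is mixing: there are $C$ and
$\rho<1$ such that
\begin{equation}\label{M}\tag{M}
 \Big|\int_I u(T^nt)f(t)\,dt\Big|\le C\rho^n|u|_\infty\var f
 \qquad\text{for $u$ bounded Borel and }\int_If=0 .
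\end{equation}
It is classical that \eqref{M} holds when $T$ has a unique absolutely continuous invariant
probability measure and this measure is mixing \cite{HK}. Mixing is a standing assumption
of \cite{KL06}. It is left implicit in \cite{KL09}, whose theorem is false without it
(Remark~\ref{r:mixing}).

Let $X=I^{\Z^d}$ and $V=\{\pm e_1,\dots,\pm e_d\}$. Let $A_v\subset I$, $v\in V$, be
disjoint intervals of length at most $\eps$. The dynamics is $F=\Phi\circ F_0$, where
$(F_0x)_i=Tx_i$ and
\[
 (\Phi x)_i=\begin{cases}
 x_{i+v}&\text{if $x_i\in A_v$ and $x_{i+v}\in A_{-v}$ for some $v\in V$,}\\
 x_i&\text{otherwise.}\end{cases}
\]

An \emph{observable} is a bounded Borel function on $X$ that depends only on the
coordinates in a finite set $\Lambda$. We say it is \emph{based on} $\Lambda$. For a $C^1$
observable put $|\psi|_{C^1}=|\psi|_\infty+\max_j|\partial_j\psi|_\infty$. For a finite
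signed Borel measure $\mu$ on $X$, let $|\mu|$ be its total variation norm, which is the
supremum of $\mu(g)$ over observables with $|g|_\infty\le1$. Let
\[
 \|\mu\|=\sup\{\mu(\partial_j\varphi):\ j\in\Z^d,\ \varphi\text{ a $C^1$ observable},\
 |\varphi|_\infty\le1\},\qquad \B=\{\mu:\|\mu\|<\infty\}.
\]
Complex measures and observables are covered by taking real and imaginary parts. The
product Lebesgue measure $m$ has $\|m\|=2$. Define $L\mu$ by $(L\mu)(g)=\mu(g\circ F)$, so
that $|L\mu|\le|\mu|$. Distances in $\Z^d$ are in the maximum norm, and $Q_n(j)$ is the
cube of radius $n$ about $j$.

\begin{theorem}
There are $\eps_0>0$, $C>0$ and $\theta\in(0,1)$, depending only on $T$ and $d$, such that
for $\eps\le\eps_0$ the map $F$ has an invariant probability measure $\mu_*\in\B$ with the
following properties.
\begin{enumerate}
\item[(i)] For every $\mu\in\B$, every observable $g$ based on $\Lambda$, and every $n\ge0$,
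\[
 |\mu(g\circ F^n)-\mu(1)\mu_*(g)|\le C\theta^n\,\#\Lambda\,|g|_\infty\|\mu\| .
\]
In particular, every invariant element of $\B$ is a multiple of $\mu_*$.
\item[(ii)] If moreover $\psi$ is a $C^1$ observable based on a set $\Lambda'$ at distance
$r\ge0$ from $\Lambda$, then
\[
 |\mu_*(\psi\cdot g\circ F^n)-\mu_*(\psi)\mu_*(g)|
 \le C\theta^{(n+r)/8}(\#\Lambda+\#\Lambda')\,|g|_\infty|\psi|_{C^1}.
\]
\end{enumerate}
\end{theorem}

\subsection*{What was known}
Keller and Liverani \cite{KL09} introduced the model. They proved existence, uniqueness and
exponential space-time decay of correlations under two further hypotheses: $\lambda>4+4d$,
and the distances between the $A_v$ stay bounded below as $\eps\to0$. Their proof has four
parts:
\begin{enumerate}
\item[(a)] a Lasota--Yorke inequality for $F_0$ on $\B$, taken from \cite{KL05};
\item[(b)] a Lasota--Yorke inequality for $\Phi$, obtained by correcting test functions
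along the boundaries of the collision sets (the source of both extra hypotheses);
\item[(c)] auxiliary lattice maps decoupled at one site, with their own Lasota--Yorke
inequality, compared with $\Phi$ by a two-dimensional Sobolev inequality;
\item[(d)] Sections 3 and 4 of \cite{KL06}, where the transfer operator is lifted to a
Banach space of families of measures indexed by the sites.
\end{enumerate}
I know of no other proof. The method of \cite{KL06} was extended to limit theorems in
\cite{BGK}. Later work on the collision model either treats finite lattices \cite{BS} or
takes the mixing of the infinite lattice from \cite{KL06,KL09}, as in \cite{BP}.

\subsection*{What is new}
We never estimate the coupling $\Phi$ separately. Instead we use the exact form of $F^n$:
it applies $T^n$ to every coordinate and then permutes the coordinates
(Lemma~\ref{l:particles}). Parts (a) and (b) are then replaced by one integration by parts
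on an interval (Lemma~\ref{l:LY}), and the two extra hypotheses disappear. Part (c) is
replaced by a direct use of \eqref{M}, with no auxiliary dynamics (Lemma~\ref{l:forget}).
Part (d) is replaced by a few lines showing that one seminorm on observables contracts,
with no lifted operator (Lemma~\ref{l:contract}). Besides the hypothesis \eqref{M}, the
only outside input is the textbook description of $BV$ functions recalled in
\eqref{e:slice}.

Several ideas are borrowed. The space $\B$ is the one used in \cite{KL05,KL06}. Telescoping
over sites, and playing an exponential gain at one site against the polynomial volume of a
cube, come from \cite{KL06}. We put these in the form of Dobrushin's criterion \cite{D}.
The permutation appears as an ``index map'' in \cite{BP}, where it is used to describe
recurrent collisions. The integration by parts is that of Lasota and Yorke \cite{LY}, and
counting cuts that grow linearly in time is familiar from interval maps with holes, see
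\cite{LM}. Our proof uses that a collision is an exchange, as it is in the theorem of
\cite{KL09}. We do not treat the other collision rules suggested in a footnote there.

\smallskip
Below, $C$ denotes constants that depend only on $T$ and $d$.

\section{Reduction to one variable}

The \emph{symbol} of $t\in I$ is $v$ if $t\in A_v$, and $0$ if $t$ lies in no $A_v$. The
\emph{$n$-itinerary} of $t$ is the list of symbols of $Tt,\dots,T^nt$.

\begin{lemma}\label{l:particles}
For $n\ge0$ and $x\in X$ there is a permutation $\pi_n=\pi_{n,x}$ of $\Z^d$ such that
\[
 (F^nx)_j=T^nx_{\pi_n(j)}\qquad(j\in\Z^d).
\]
The site $\pi_n(j)$ lies in $Q_n(j)$ and is determined by the $n$-itineraries of the $x_p$
with $p\in Q_n(j)$. In particular, $(F^nx)_j$ depends only on the coordinates in $Q_n(j)$.
\end{lemma}

\begin{proof}
Since the $A_v$ are disjoint, each site takes part in at most one collision at a time. So
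$(\Phi z)_j=z_{\tau(j)}$ for an involution $\tau$ of $\Z^d$, where $\tau(j)\in Q_1(j)$ is
determined by the symbols of the $z_k$ with $k\in Q_1(j)$. Let $\pi_0$ be the identity.
Given $\pi_n$, take $z=F_0F^nx$, so that $z_k=T^{n+1}x_{\pi_n(k)}$, and put
$\pi_{n+1}=\pi_n\circ\tau$. The claims follow by induction.
\end{proof}

We will use the lemma in the following form.
\begin{quote}
$(\ast)$ Freeze all coordinates except $x_p=t$, and let $t$ range over a set on which the
$n$-itinerary is constant. Then $\pi_n$ does not change. Hence one fixed coordinate of
$F^nx$ equals $T^nt$, and all the others are constant.
\end{quote}

Measures in $\B$ can also be examined one variable at a time. Let $\mu\in\B$ and let
$\Lambda$ be finite. The marginal of $\mu$ on $I^\Lambda$, viewed as a distribution on
$\R^\Lambda$, has partial derivatives that are measures of total variation at most
$\|\mu\|$. By mollification and compactness \cite[Theorem~3.23]{AFP}, it has a density
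$f\in BV(\R^\Lambda)$. Fix $p\in\Lambda$, write $t=x_p$, and write $y$ for the other
coordinates in $\Lambda$. We call the functions $f_y=f(\cdot,y)$, in their
right-continuous versions, the \emph{slices of $\mu$ in direction $p$}. The total
variation of $\partial_pf$ equals $\int\var f_y\,dy$ \cite[Theorem~3.103]{AFP}. Thus, for
$g$ based on $\Lambda$,
\begin{equation}\label{e:slice}
 \mu(g)=\iint g(t,y)f_y(t)\,dt\,dy,\qquad
 \int\var f_y\,dy\le\|\mu\|,\qquad \iint|f_y|\,dt\,dy\le|\mu| .
\end{equation}
We always take $\Lambda$ large enough for the observable at hand. Since
$\sup|f_y|\le\var f_y$, it follows from \eqref{e:slice} that $|\mu|\le\|\mu\|$.

\section{Two estimates}

The first estimate holds for all $\eps$.

\begin{lemma}\label{l:LY}
There is $\sigma\in(0,1)$, depending only on $T$ and $d$, such that for $\mu\in\B$ and
$n\ge0$,
\[
 \|L^n\mu\|\le C\sigma^n\|\mu\|+C|\mu| .
\]
In particular, $\|L^n\mu\|\le C\|\mu\|$.
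\end{lemma}

\begin{proof}
Fix $n\ge1$. Cut $I$ at finitely many points into open intervals $Z$ on which
$T,\dots,T^n$ are $C^1$ and strictly monotone. On each $Z$ the function $w=1/(T^n)'$ is
continuous, has bounded variation, and satisfies $|w|\le\lambda^{-n}$. After finitely many
more cuts we also have $\var_Zw\le\lambda^{-n}$. Let $\ell_n$ be the least length of an
interval $Z$. It does not depend on the $A_v$.

The $A_v$ have at most $4d$ endpoints, and each endpoint has at most one preimage in $Z$
under each of $T,\dots,T^n$. So $Z$ splits, up to finitely many points, into at most
$4dn+1$ intervals $J$ of constant $n$-itinerary. Let $u\in C^1(I)$ with $|u|\le1$, and let
$f$ have bounded variation. Integrating by parts,
\begin{equation}\label{e:parts}
\begin{split}
 \Big|\int_Ju'(T^nt)f(t)\,dt\Big|&=\Big|\int_J(u\circ T^n)'\,wf\Big|
 \le\var_Z(wf)+2\sup_Z|wf|\\
 &\le\lambda^{-n}\Big(\var_Zf+3\sup_Z|f|\Big)
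 \le\lambda^{-n}\Big(4\var_Zf+\frac3{\ell_n}\int_Z|f|\Big).
\end{split}
\end{equation}
The bound involves only $Z$, so it does not matter how short $J$ is.

Now let $\varphi$ be a $C^1$ observable with $|\varphi|_\infty\le1$, and let $j\in\Z^d$.
Split according to which particle arrives at $j$:
\[
 (\partial_j\varphi)\circ F^n=\sum_{p\in Q_n(j)}g_p,\qquad
 g_p=\mathbf 1_{\{\pi_n(j)=p\}}\cdot(\partial_j\varphi)\circ F^n .
\]
Freeze all coordinates except $x_p=t$. By $(\ast)$, on each $J$ the function $g_p$ is
either zero or equal to $u'(T^nt)$, where $u$ is the restriction of $\varphi$ to a line in
direction $j$. Apply \eqref{e:parts} to the slices of $\mu$ in direction $p$. Sum over $J$
and $Z$, integrate in $y$ using \eqref{e:slice}, and sum over $p$. This gives
\begin{equation}\label{e:raw}
 \|L^n\mu\|\le(2n+1)^d(4dn+1)\lambda^{-n}\big(4\|\mu\|+3\ell_n^{-1}|\mu|\big).
\end{equation}
Since $\lambda>1$, there is $q$ with $\|L^q\mu\|\le\frac12\|\mu\|+C|\mu|$ for all
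$\mu\in\B$. Iterating gives $\|L^{kq+s}\mu\|\le2^{-k}\|L^s\mu\|+2C|\mu|$. For $0\le s<q$ we
have $\|L^s\mu\|\le C\|\mu\|$ by \eqref{e:raw}. Take $\sigma=2^{-1/q}$.
\end{proof}

Call $\nu\in\B$ \emph{centred at $i$} if $\nu(g)=0$ for every observable $g$ that does not
depend on $x_i$.

\begin{lemma}\label{l:forget}
There are $N\ge1$ and $\eps_0>0$, depending only on $T$ and $d$, such that if
$\eps\le\eps_0$ and $\nu\in\B$ is centred at some site $i$, then
\[
 \|L^N\nu\|\le\frac{\|\nu\|}{4(2N+1)^d}.
\]
\end{lemma}

\begin{proof}
The slices $f_y$ of $\nu$ in direction $i$ have integral zero for almost every $y$. Let
$H$ be the set of $t\in I$ whose $n$-itinerary is not $(0,\dots,0)$. Taking a preimage
under $T$ multiplies Lebesgue measure by at most $b$, so $\Leb(H)\le2dnb^n\eps$.

Let $g$ be an observable with $|g|_\infty\le1$. By $(\ast)$, for each $y$ there is a Borel
function $u_y$ on $I$ with $|u_y|\le1$ and $(g\circ F^n)(t,y)=u_y(T^nt)$ for $t\notin H$.
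By \eqref{M},
\begin{align*}
 \Big|\int(g\circ F^n)(t,y)f_y(t)\,dt\Big|
 &\le\Big|\int u_y(T^nt)f_y(t)\,dt\Big|+2\Leb(H)\sup|f_y|\\
 &\le C(\rho^n+nb^n\eps)\var f_y .
\end{align*}
Integrating in $y$ gives $|L^n\nu|\le C(\rho^n+nb^n\eps)\|\nu\|$. By Lemma~\ref{l:LY},
\[
 \|L^{2n}\nu\|\le C\sigma^n\|L^n\nu\|+C|L^n\nu|\le C(\sigma^n+\rho^n+nb^n\eps)\|\nu\| .
\]
With this last $C$, choose first $n$ and then $\eps_0$ so that $C(\sigma^n+\rho^n)$ and
$Cnb^n\eps_0$ are both at most $\frac18(4n+1)^{-d}$. Put $N=2n$.
\end{proof}

\section{A contracting seminorm}

From now on $\eps\le\eps_0$. For an observable $g$, let $E_ig$ be its Lebesgue average over
$x_i$, and let $E_S=\prod_{i\in S}E_i$ for finite $S\subset\Z^d$. Define
\[
 [g]=\sup_{\|\mu\|\le1}|\mu(g)|,\qquad \Delta(g)=\sum_{i\in\Z^d}[g-E_ig].
\]
So $\Delta$ is Dobrushin's sum of single-site oscillations, with each oscillation measured
in the seminorm dual to $\|\cdot\|$. Since $[g]\le|g|_\infty$, we have
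$\Delta(g)\le2\,\#\Lambda\,|g|_\infty$ when $g$ is based on $\Lambda$.

The measure $\mu E_i:g\mapsto\mu(E_ig)$ satisfies $\|\mu E_i\|\le\|\mu\|$. Indeed,
$E_i\partial_j\varphi=\partial_jE_i\varphi$ for $j\ne i$, while
$E_i\partial_i\varphi=\partial_i\big(x_i\,\varphi|_{x_i=1}+(1-x_i)\,\varphi|_{x_i=0}\big)$,
and in both cases the new test function is bounded by $|\varphi|_\infty$. Hence
$[E_ig]\le[g]$. The identity $g-E_jE_Sg=(g-E_jg)+E_j(g-E_Sg)$ now gives, by induction on
$\#S$,
\begin{equation}\label{e:tele}
 [g-E_Sg]\le\sum_{j\in S}[g-E_jg].
\end{equation}

\begin{lemma}\label{l:contract}
$\Delta(g\circ F^N)\le\frac12\Delta(g)$ for every observable $g$.
\end{lemma}

\begin{proof}
Write $G=g\circ F^N$, fix $i$, and put $Q=Q_N(i)$. If $\|\mu\|\le1$, then
$\nu=\mu-\mu E_i$ is centred at $i$ and $\|\nu\|\le2$. By Lemma~\ref{l:particles},
$(E_Qg)\circ F^N$ does not depend on $x_i$. Therefore
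\[
 \mu(G-E_iG)=\nu(G)=(L^N\nu)(g-E_Qg).
\]
By Lemma~\ref{l:forget} and \eqref{e:tele},
\[
 [G-E_iG]\le\frac1{2(2N+1)^d}\sum_{j\in Q_N(i)}[g-E_jg].
\]
Sum over $i$. Each $j$ lies in exactly $(2N+1)^d$ of the cubes $Q_N(i)$.
\end{proof}

\section{Proof of the theorem}

\subsection*{Existence, convergence and uniqueness}
Let $g$ be based on $\Lambda$, and let $\nu\in\B$ have $\nu(1)=0$. Since $E_\Lambda g$ is
constant, \eqref{e:tele} gives $|\nu(g)|\le\|\nu\|\Delta(g)$. Write $n=kN+s$ with
$0\le s<N$, and apply this to $L^s\nu$ and $g\circ F^{kN}$. With $\theta=2^{-1/N}$,
Lemmas~\ref{l:LY} and~\ref{l:contract} give
\begin{equation}\label{e:loss}
 |\nu(g\circ F^n)|\le\|L^s\nu\|\,2^{-k}\Delta(g)\le C\theta^n\,\#\Lambda\,|g|_\infty\|\nu\| .
\end{equation}

Take $\nu=L^lm-m$, whose norm is bounded uniformly in $l\ge0$ by Lemma~\ref{l:LY}. Then
\eqref{e:loss} says that the marginals of $L^nm$ on each $I^\Lambda$ form a Cauchy sequence
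in total variation. Their limits are consistent. By Kolmogorov's extension theorem they
define a probability measure $\mu_*$, with $(L^nm)(g)\to\mu_*(g)$ for every observable $g$.
Since $g\circ F$ is again an observable, $\mu_*$ is invariant. Taking $g=\partial_j\varphi$
gives $\|\mu_*\|\le\sup_n\|L^nm\|\le C$. Now (i) is \eqref{e:loss} for
$\nu=\mu-\mu(1)\mu_*$.

\subsection*{Correlations}
Write $\operatorname{Cov}(\psi,h)=\mu_*(\psi h)-\mu_*(\psi)\mu_*(h)$. We must bound
$\operatorname{Cov}(\psi,g\circ F^n)$.

Suppose first that $r\le2n$. The identity
$\psi\,\partial_j\varphi=\partial_j(\psi\varphi)-\varphi\,\partial_j\psi$ shows that
$\|\psi\mu_*\|\le C|\psi|_{C^1}$. So (i), applied to $\mu=\psi\mu_*$, gives
\[
 |\operatorname{Cov}(\psi,g\circ F^n)|\le C\theta^n\,\#\Lambda\,|g|_\infty|\psi|_{C^1}.
\]
This implies (ii), because $n\ge(n+r)/3$.

Suppose now that $r>2n$. The observable $h=g\circ F^n$ is based on a set of at most
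$(2n+1)^d\#\Lambda\le r^d\#\Lambda$ sites, at distance more than $r/2$ from $\Lambda'$. Let
$k=\lfloor r/4\rfloor$. Then $\psi\circ F^k$ and $h\circ F^k$ are based on disjoint sets,
so
\[
 m\big((\psi h)\circ F^k\big)=m(\psi\circ F^k)\,m(h\circ F^k).
\]
Apply (i), with $\mu=m$ and time $k$, to each of $\psi h$, $\psi$ and $h$. We obtain
\[
 |\operatorname{Cov}(\psi,h)|\le Cr^d\theta^{r/4}(\#\Lambda+\#\Lambda')\,|g|_\infty|\psi|_\infty .
\]
This implies (ii), because $(n+r)/8\le3r/16$ and $r^d\theta^{r/16}$ is bounded. \qed

\section{Two remarks}

\begin{remark}[The SRB property]
Let $\mu\in\B$ be a probability measure, for instance $m$, and let $\varphi$ be a $C^1$
observable with $\mu_*(\varphi)=0$. The measures $\varphi\cdot L^k\mu$ are bounded in $\B$,
so (i) gives $\mu(\varphi\circ F^k\cdot\varphi\circ F^{k+n})=O(\theta^n)$ uniformly in $k$.
Hence $S_n=\sum_{k<n}\varphi\circ F^k$ satisfies $\mu(S_n^2)=O(n)$. By the Borel--Cantelli
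lemma, $S_n/n\to0$ almost surely along the squares, and then along all $n$ because
$\varphi$ is bounded. So $\mu_*$ describes the time averages of $\mu$-almost every orbit.
\end{remark}

\begin{remark}[Mixing of $T$ cannot be dropped]\label{r:mixing}
Let $T$ map each half of $I$ onto itself by $K$ full linear branches of slope $K$, where
$K>4+4d$. Put all the $A_v$ in the left half. Consider the product measure whose factors
are all uniform on the right half, and the one obtained from it by making a single factor
uniform on the left half. Under either measure there are almost surely no collisions. Both
are therefore invariant probability measures in $\B$, however small $\eps$ is.
\end{remark}

\end{document}
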